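\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}

\title{The Optimal Gap above $\frac13$ for Width Two Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sah (2018) proved that a width $2$ poset has balance constant at least $0.33876\ldots$, unless it is a direct sum of singletons and three element posets with one relation. We find the best possible constant in this theorem. Every such poset $P$ outside the exceptional family satisfies
\[\delta(P)>\lambda=\frac{441675+31901\sqrt{433}}{1266120+91448\sqrt{433}}=0.3488423726\ldots,\]
and there are width $2$ posets $V_n$ with $\delta(V_n)\to\lambda$. This determines the gap asked about by Brightwell (1999) in width $2$. The posets $V_n$ also improve on the construction of Dolores-Cuenca and Mendoza-Cortes (2026), which gives $0.3488434595\ldots$. The proof uses no computer search.
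\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $P$ be a finite poset with $e(P)$ linear extensions, and let $\PP(x\prec y)$ be the fraction of them that put $x$ before $y$. The \emph{balance constant} of $P$ is
\[\delta(P)=\max_{x\ne y}\min\{\PP(x\prec y),\PP(y\prec x)\},\]
taken to be $0$ for a single element.
\end{definition}

The $\frac13$--$\frac23$ Conjecture of Kislitsyn \cite{Ki}, Fredman \cite{Fr} and Linial \cite{Li} asserts that $\delta(P)\ge\frac13$ unless $P$ is a chain. The classical general bounds are $\frac3{11}$, due to Kahn and Saks \cite{KS}, and $\frac{5-\sqrt5}{10}$, due to Brightwell, Felsner and Trotter \cite{BFT}.

Write $\mathbf 1$ for the singleton and $\mathcal E$ for the three element poset with one relation. The direct sum $P\oplus Q$ places all of $P$ below all of $Q$, and $\delta(P\oplus Q)=\max\{\delta(P),\delta(Q)\}$. We call a direct sum of copies of $\mathbf 1$ and $\mathcal E$ \emph{exceptional}. Linial \cite{Li} proved the conjecture in width $2$, and Aigner \cite{Ai} showed that there only exceptional posets attain $\frac13$. Brightwell \cite{Br} asked whether the set of balance constants has a gap above $\frac13$. Sah \cite[Theorem 1.4]{Sa} found such a gap in width $2$: non-exceptional posets satisfy $\delta(P)\ge\frac{-3+5\sqrt{17}}{52}=0.33876\ldots$. For arbitrary width, Aguilera \cite{Ag} recently gave the bound $\frac13+10^{-8}$, and Aires, Bai, Chan and Heilman have announced $0.3337$ (see \cite{DM}).

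In the other direction, Chen \cite{Ch} approached $0.3488999\ldots$, and Peczarski \cite{Pe} found better examples among his ladders with broken rungs. Sah approached $0.3488434674\ldots$ and conjectured this value to be optimal in width $2$. Counterexamples were given by Ma and by Xu, which we know through the accounts in \cite{Ag} and \cite{DM} respectively. Dolores-Cuenca and Mendoza-Cortes \cite{DM} then approached $0.3488434595\ldots$, and they record the range between Sah's lower bound and this number as the one left open in width $2$. We determine the exact value.

\begin{theorem}\label{thm:main}
Every finite non-exceptional poset $P$ of width $2$ satisfies
\[\delta(P)>\lambda=\frac{441675+31901\sqrt{433}}{1266120+91448\sqrt{433}}=0.3488423726\ldots.\]
\end{theorem}

\begin{theorem}\label{thm:construction}
There are non-exceptional posets $V_n$ of width $2$, with $16n+58$ elements, such that $\delta(V_n)\to\lambda$.
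\end{theorem}

We work with Sah's lattice path counts and his majority path, and Lemma~\ref{lem:alt} grew out of his $\frac25$-Lemma. Counting along antidiagonals is also the method of \cite{DM}. The first sixteen levels of $V_n$ are those of Sah's posets, and its periodic part and center are those of the posets in \cite{DM}. Two things are new. One is a structure theorem that reduces an arbitrary poset with $\delta(P)\le\lambda$ to a word in three letters, and then forces that word to continue forever. The other is a stretch of twelve levels which the forcing reveals, and which we insert into the posets of \cite{DM}.

Section~\ref{sec:path} sets up the path counts and their basic inequalities. Theorem~\ref{thm:main} is proved in Section~\ref{sec:bound}. Theorem~\ref{thm:construction} is proved in Section~\ref{sec:construction}, with the arithmetic in Appendix~\ref{app}. Section~\ref{sec:remarks} discusses what remains open.

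\section{Path-Counting by Levels}\label{sec:path}

\subsection{The Interpretation}
Let $x_1,\ldots,x_N$ be a linear extension of $P$ which is \emph{alternating}, meaning that $x_k<x_{k+2}$ for all $k$. The odd and even indices form two chains, and an order ideal is determined by how many elements it takes from each.

Let $(k,0)=\{x_1,\ldots,x_k\}$. For $d\ge1$, form $(k,d)$ from $(k,0)$ by removing the $\lceil d/2\rceil$ elements $x_{k+1-d},x_{k+3-d},\ldots$ and adding the $\lceil d/2\rceil$ elements $x_{k+d},x_{k+d-2},\ldots$. This is an ideal exactly when $x_{k+1-d}$ and $x_{k+d}$ exist and are incomparable. In that case, and always for $d=0$, we call $(k,d)$ \emph{present}, on \emph{level} $k$ at \emph{depth} $d$. All ideals arise in this way. If $(k,d)$ is present and $d\ge2$, then so are $(k\pm1,d-1)$.

A linear extension is a path through the ideals from $(0,0)$ to $(N,0)$. Each step raises the level by one and either changes the depth by one or stays at depth $0$. Let $t_k^d$ and $r_k^d$ count the paths from $(0,0)$ to $(k,d)$ and from $(k,d)$ to $(N,0)$. Both are $0$ if $(k,d)$ is absent. For present ideals,
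\begin{equation}\label{eq:rec}
r_k^0=r_{k+1}^0+r_{k+1}^1,\qquad r_k^d=r_{k+1}^{d-1}+r_{k+1}^{d+1}\quad(d\ge1),
\end{equation}
and $t$ obeys the same rules with $k-1$ in place of $k+1$. Passing to the dual poset exchanges $t$ with $r$ and level $k$ with level $N-k$.

We have $x_{k+1}\prec x_k$ exactly when the path meets level $k$ at odd depth. Hence
\[p_k:=\PP(x_{k+1}\prec x_k)=\frac{O_k}{O_k+E_k},\qquad O_k=\sum_{d\text{ odd}}t_k^dr_k^d,\qquad E_k=\sum_{d\text{ even}}t_k^dr_k^d,\]
where $O_k+E_k=e(P)$ and $p_0=p_N=0$. We mostly use the ratios
\[(s_k,u_k,v_k)=(t_k^1,t_k^2,t_k^3)/t_k^0,\qquad (y_k,z_k,w_k)=(r_k^1,r_k^2,r_k^3)/r_k^0.\]
When $(k,1)$ or $(k,2)$ is present, \eqref{eq:rec} gives respectively
\begin{equation}\label{eq:one}
y_k=\frac{1+z_{k+1}}{1+y_{k+1}},\qquad z_k=\frac{y_{k+1}+w_{k+1}}{1+y_{k+1}}.
\end{equation}

\subsection{Words}
\begin{definition}
A \emph{word} is a sequence $h=h_1\cdots h_{N-1}$ over $\{1,2,3\}$ that begins and ends with $1$, in which both neighbors of every $3$ are $2$. In the poset $P(h)$ on $x_1,\ldots,x_N$ we have $x_i<x_j$ for all $i<j$, except for the following incomparable pairs: $\{x_k,x_{k+1}\}$ for all $k$, $\{x_{k-1},x_{k+2}\}$ if $h_k=2$, and $\{x_{k-2},x_{k+3}\}$ if $h_k=3$.
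\end{definition}

If $\{x_i,x_j\}$ is on this list and $j-i\ge3$, then so are $\{x_{i+2},x_j\}$ and $\{x_i,x_{j-2}\}$. This gives transitivity. The poset $P(h)$ has width $2$ and is not a direct sum, and the depths present on level $k$ are $0$, $1$ and $h_k$.

In $P(h)$, iterating \eqref{eq:rec} shows that if $h_{k+1}=2$ then
\begin{equation}\label{eq:two}
y_k=\frac{1+2y_{k+2}+w_{k+2}}{2+y_{k+2}+z_{k+2}}.
\end{equation}
If $h_{k+1}=h_{k+2}=2$ and $(y,z,w)=(y_{k+3},z_{k+3},w_{k+3})$, then
\begin{equation}\label{eq:three}
y_k=\frac{3+y+2z}{3+3y+z+w},\qquad\text{and if }h_k=3,\qquad w_k=\frac{1+z}{3+3y+z+w}.
\end{equation}
If in addition $h_k,h_{k+3}\ne2$, then the matrix $G$ below carries $(r^0,r^1,r^3)$ from level $k+3$ to level $k$, and $(t^0,t^1,t^3)$ from level $k$ to level $k+3$. On a level with letter $1$ the last coordinate is replaced by $0$.
\[G=\begin{pmatrix}3&3&1\\3&1&0\\1&0&0\end{pmatrix},\qquad G^2=\begin{pmatrix}19&12&3\\12&10&3\\3&3&1\end{pmatrix},\qquad G^3=\begin{pmatrix}96&69&19\\69&46&12\\19&12&3\end{pmatrix}.\]

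We use four \emph{blocks} $\mathsf A=1$, $\mathsf B=21$, $\mathsf C=221$, $\mathsf S=223223221$, with associated maps
\[A(y)=\frac1{1+y},\qquad B(y)=\frac{1+2y}{2+y},\qquad C(y)=\frac{3+y}{3+3y},\qquad S(y)=\frac{69+46y}{96+69y}.\]
If $h_k=1$ is followed by a block $\mathsf X$ ending on level $k'$, then $y_k=X(y_{k'})$ and $s_{k'}=X(s_k)$. The map $B$ is increasing and the other three are decreasing. Writing composition as juxtaposition, put
\[F(y)=AABAC(y)=\frac{27+21y}{42+32y},\qquad \Phi(y)=ABAABACACS(y)=\frac{45549+31901y}{85023+59547y}.\]
Both are increasing. The positive fixed point of $F$ and its image under $C$ are
\[\omega=\frac{3\sqrt{433}-21}{64}=0.647280\ldots,\qquad \eta=C(\omega)=\frac{\sqrt{433}-9}{16}=0.738040\ldots.\]
The constant $\lambda$ is defined by $\lambda/(1-\lambda)=\Phi(\eta)$. We set
\[\kappa=\frac{\lambda}{1-\lambda}\in(0.53572,0.53573),\qquad \theta=\frac{\lambda}{1-2\lambda}<1.154,\qquad \tau=\frac1{1+\theta}>0.464.\]

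Table~\ref{tab} lists $s_k$ for a word beginning with $1\,\mathsf{ABAABACACS}$. It also lists, rounded to five places, the value $\hat y_k$ that $y_k$ takes when $y_{25}=\eta$. In particular $\hat y_1=\kappa$.

\begin{table}[h]
\[\begin{array}{c|c|c|c|c}
k&\text{next block}&s_k&\hat y_k&s_k\hat y_k\\\hline
1&\mathsf A&1&0.53573&\kappa\\
2&\mathsf B&1/2&0.86662&<0.4334\\
4&\mathsf A&4/5&0.64696&<0.5176\\
5&\mathsf A&5/9&0.54569&<0.3032\\
6&\mathsf B&9/14&0.83254&<0.5353\\
8&\mathsf A&32/37&0.56968&<0.4927\\
9&\mathsf C&37/69&0.75538&<0.4051\\
12&\mathsf A&122/159&0.57960&<0.4448\\
13&\mathsf C&159/281&0.72533&<0.4105\\
16&\mathsf S&167/220&0.70070&<0.5319\\
25&&22862/32643&0.73804&<0.5170
\end{array}\]
\caption{The initial levels with letter $1$.}\label{tab}
\end{table}

For such a word, $(t^0,t^1,t^3)$ is proportional to $(1161,827,220)$ on level $19$ and to $(6184,4310,1161)$ on level $22$. Therefore
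\begin{equation}\label{eq:stars}
\frac{O_{19}}{E_{19}}=\frac{10584+8930y_{25}}{1161(19+12y_{25})},\qquad \frac{O_{22}}{E_{22}}=\frac{14091+4310y_{25}}{18552(1+y_{25})}.
\end{equation}
Finally, suppose that $h_k=1$ is followed by $\mathsf{AABAC}$ and $0.725\le s_k\le0.768$. Applying the maps in turn gives
\begin{equation}\label{eq:period}
\begin{gathered}
s_{k+1}<0.58,\qquad 0.633<s_{k+2}<0.6388,\qquad s_{k+4}<0.864,\\
s_{k+5}<0.54,\qquad 0.7669<s_{k+8}<0.768.
\end{gathered}
\end{equation}
Each of these bounds uses only the letters up to the level in question.

\subsection{Path-Counting Inequalities}
From here to the end of Section~\ref{sec:bound} we assume:
\begin{equation}\tag{H}
P\text{ has width }2,\text{ is not a direct sum of two nonempty posets, and }\delta(P)\le\lambda.
\end{equation}
Partition $P$ into chains $a_1<\cdots<a_m$ and $b_1<\cdots<b_n$. The probability $\PP(a_i\prec b_j)$ is nonincreasing in $i$, nondecreasing in $j$, and never in $(\lambda,1-\lambda)$. So the chains can be interleaved as $x_1,\ldots,x_N$ in such a way that $\PP(x_j\prec x_i)\le\lambda$ for all $i<j$. This is a linear extension, which we call the \emph{majority extension}. It is the path $\partial S$ of \cite{Sa}.

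\begin{lemma}[Alternation Lemma]\label{lem:alt}
Consecutive elements of the majority extension lie in different chains. In particular, the majority extension is alternating.
\end{lemma}
\begin{proof}
The \emph{position} of an element $b_j$ in a linear extension is the number of $a$'s before it. If $X$ is this position and $\xi$ is its value in the majority extension, then $\PP(X<\xi)$ and $\PP(X>\xi)$ are at most $\lambda$. Hence
\begin{equation}\label{eq:tails}
\PP(X<\xi),\ \PP(X>\xi)\le\theta\,\PP(X=\xi).
\end{equation}

Suppose that the majority extension has a maximal run of $\ell\ge2$ consecutive $a$'s. If the run is at the start, consider $b_1$. It is minimal, since otherwise $a_1$ would be below every other element. So it can always be moved one place earlier, and its position $X$ has a nonincreasing distribution. Then $\PP(X<\ell)\ge2\PP(X=\ell)$, contrary to \eqref{eq:tails}. A run at the end is excluded dually.

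The run therefore lies between consecutive elements $b<b'$ of the other chain. Let $X$ and $Y$ be their positions, shifted so that the majority values are $0$ and $\ell$. A linear extension is a nondecreasing choice of positions for $b_1,\ldots,b_n$, each from its own permitted interval. So for $i\le j$ the number of extensions with $(X,Y)=(i,j)$ is $T_iR_j$. Here $T_i$ counts the choices for the earlier $b$'s and is $0$ if $i$ is not permitted for $b$, and $R_j$ is defined dually.

Let $I\ge0$ be the largest position permitted for $b$, and $J\le\ell$ the smallest permitted for $b'$. Then $T_i$ is nondecreasing for $i\le I$ and $R_j$ is nonincreasing for $j\ge J$. Also $J<I$, as otherwise $P$ would split as a direct sum between $b$ and $b'$. Put $T=\sum_{i\le0}T_i$ and $R=\sum_{j\ge\ell}R_j$. Since $\PP(X<0)/\PP(X=0)\ge(T-T_0)/T_0$, inequality \eqref{eq:tails} gives $T_0\ge\tau T$. Dually, $R_\ell\ge\tau R$.

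If $J=\ell$, then $I>2$, and for $i=0,1,2$ there are $T_iR$ extensions with $X=i$. This gives $\PP(X>0)\ge2\PP(X=0)$, contrary to \eqref{eq:tails}. So $J\le\ell-1$, and dually $I\ge1$. As $J<I$, we have $I\ge2$ or $J\le\ell-2$, and by duality we may assume $I\ge2$. Thus $T_1,T_2\ge\tau T$ and $R_{\ell-1}\ge\tau R$.

Let $M\ge T_1R_{\ell-1}\ge\tau^2TR$ be the number of extensions with $X>0$ and $Y<\ell$. Exactly $TR$ extensions have $X\le0$ and $Y\ge\ell$, so inclusion--exclusion gives $TR-M\ge(1-2\lambda)e(P)$. Counting extensions with $X>0$ gives $M+2\tau TR\le\lambda e(P)$. Hence $\tau^2+2\tau\le\theta(1-\tau^2)$. This is false, as the left side exceeds $1$ and the right side does not.
\end{proof}

We now use the level notation for the majority extension. The bound $p_k\le\lambda$ reads $O_k\le\kappa E_k$, and we call this the \emph{balance inequality} on level $k$. The path steps from $(k,0)$ to $(k+1,0)$ unless $x_{k+1}\prec x_k$ or $x_{k+2}\prec x_{k+1}$. Hence $t_k^0r_{k+1}^0\ge(1-p_k-p_{k+1})e(P)$, and so
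\begin{equation}\label{eq:edge}
O_k,\ O_{k+1}\le\theta\,t_k^0r_{k+1}^0.
\end{equation}

\begin{lemma}\label{lem:crude}
For $1\le k\le N-1$, the ideal $(k,1)$ is present and $\tau\le s_k,y_k\le\theta$. If $(k,2)$ is present, then $u_k,z_k>0.317$.
\end{lemma}
\begin{proof}
If $(k,1)$ is present, then $t_k^1r_k^1\le\theta t_{k-1}^0r_k^0\le\theta t_k^1r_k^0$ by \eqref{eq:edge}. So $y_k\le\theta$ on every level. By \eqref{eq:one}, $y_k\ge\tau$ whenever $(k,1)$ is present, and $z_k\ge\tau/(1+\tau)=1/(2+\theta)>0.317$ whenever $(k,2)$ is present. The bounds on $s_k$ and $u_k$ are dual.

Suppose that $(k,1)$ is absent. Since $P$ is not a direct sum, level $k$ contains an ideal other than $(k,0)$. So $(k,2)$ is present, and hence so is $(k-1,1)$. As $p_k=0$, we have $t_{k-1}^0r_k^0\ge(1-\lambda)e(P)$, while $t_{k-1}^1(r_k^0+r_k^2)\le O_{k-1}\le\lambda e(P)$. Thus $s_{k-1}(1+z_k)\le\kappa$. But $s_{k-1}(1+z_k)>0.464\cdot1.317>0.6$.
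\end{proof}

\section{Bounding $\delta(P)$}\label{sec:bound}

We continue to assume (H). We first show that $P$ comes from a word, then that $y_k$ nearly determines the letters after level $k$, and finally that the word cannot end unless $P=\mathcal E$.

\begin{lemma}[Structure Lemma]\label{lem:structure}
We have $P=P(h)$ for a word $h$ in which every $3$ is the center of a factor $22322$, and which has no factor $3222$ or $2223$. Moreover, for $1\le k\le N-1$:
\begin{itemize}
\item $\frac12\le s_k,y_k\le1$;
\item if $h_k=2$, then $u_k,z_k\ge\frac13$ and $y_{k-1}\ge\frac23$;
\item if $h_k=3$, then $\frac16\le v_k,w_k\le\frac13$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $(k,3)$ is present. Scale so that $t_{k-1}^0=r_{k+1}^0=1$, and write $s=s_{k-1}$, $u=u_{k-1}$, $y=y_{k+1}$, $z=z_{k+1}$. Then $u,z>0.317$, and
\[O_k\ge Q:=(1+u)(1+z)+uz=1+z+u(1+2z)>1.83.\]
Call the right side \emph{open} if $(k+2,2)$ is present and \emph{closed} otherwise. Define the same terms for the left side using $(k-2,2)$.

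Put $q=y_{k+2}/(1+y_{k+2})>0.317$. By \eqref{eq:one}, $z\ge q$ and $y=(1+z_{k+2})(1-q)$. If the right side is open, then \eqref{eq:one} also gives $y_{k+2}+z_{k+2}\ge1$, whence $y\ge2-3q$. Thus
\begin{equation}\label{eq:dich}
\text{closed: }\ y=1-q<0.683\text{ and }z\ge1-y;\qquad\quad\text{open: }\ z\ge\frac{2-y}3.
\end{equation}
The same holds on the left with $(s,u)$ in place of $(y,z)$.

\emph{Step 1: $(k,2)$ is absent.} Suppose that it is present. If both sides are closed, then $(k\pm1,3)$ are absent, so $E_k=(1+s)(1+y)+sy<3.3$. This gives $\kappa E_k<1.77<Q$, a contradiction.

By duality we may now assume that the right side is open, and that $s\le y$ if both sides are open. Since $t_k^0=1+s$ and $t_{k+1}^1\ge1+2s$, inequality \eqref{eq:edge} gives
\[Q\le\theta(1+s),\qquad (1+2s)y\le\theta(1+s).\]
The first yields $s>0.58$, and then the second yields $y<0.845$. By \eqref{eq:dich}, $z>0.385$, so $Q>1.385+1.77u$. If the left side is closed, then $Q>1.946>1.683\,\theta>\theta(1+s)$. If it is open, then $(1+2s)s\le\theta(1+s)$ forces $s<0.8$, so $u>0.4$ and $Q>2.09>1.8\,\theta>\theta(1+s)$. Both are contradictions.

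Hence $(k,0)$ is the only ideal of even depth on level $k$, and
\begin{equation}\label{eq:Q}
Q\le\kappa(1+s)(1+y).
\end{equation}

\emph{Step 2: $(k+2,3)$ is absent.} Otherwise the right side is closed, by Step 1 on level $k+2$. Also $(k+3,2)$ is present, so $y_{k+2}>1.317/2.154>0.611$. Then $y<0.621$ and $z>0.379$, so $Q>1.93$. But $\kappa(1+\theta)=\theta$, so \eqref{eq:Q} gives $Q<1.621\,\theta<1.88$.

In particular $z=q$. An ideal of depth $4$ would have neighbors of depth $3$ that are two levels apart, so none exists. Letting $h_j$ be the largest depth on level $j$, we obtain $P=P(h)$.

\emph{Step 3: all $s_j$ and $y_j$ are at most $1$.} Suppose that their maximum is $1+\mu$ with $\mu>0$. By duality let it be $y_j$. Then $h_{j+1}=2$ by \eqref{eq:one}. Put $k=j+2$. If $w_k=0$, then \eqref{eq:two} gives $y_j\le B(1+\mu)<1+\mu$. So $h_k=3$, and in the notation above \eqref{eq:two} becomes $1+\mu=(3+y+3z)/(3+2y+z)$. Since $z=q\le\frac{1+\mu}{2+\mu}<\frac34$, we get
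\[2z-y=\mu(3+2y+z)\ge\tfrac32\mu(1+2z),\qquad\text{so}\qquad 1+y\le(1+2z)\left(1-\tfrac32\mu\right).\]
Also $s_{k-2}\ge\frac1{2+\mu}$, so $u\ge\frac1{3+\mu}$. Dividing \eqref{eq:Q} by $1+2z$ now gives
\[\frac{13}{12}-\mu\le\frac{3+2\mu}{4+3\mu}+\frac1{3+\mu}\le\frac{1+z}{1+2z}+u\le\kappa(2+\mu)\left(1-\tfrac32\mu\right)\le2\kappa-\mu.\]
This is false, since $2\kappa<\frac{13}{12}$.

The first two items of the lemma now follow from \eqref{eq:one} and duality. The third follows from $w_k=z/(1+y)$ and $\frac13\le z=q\le\frac12$.

\emph{Step 4: both sides of a $3$ are open.} If, say, the right side is closed, then $y=1-q\le\frac23$. Then \eqref{eq:Q} gives $\frac{17}9\le Q\le\frac{10}3\kappa$, which is false. So every $3$ is the center of $22322$.

\emph{Step 5: there is no factor $3222$, and dually none $2223$.} Suppose that $h_k=3$ and $h_{k+3}=2$. From \eqref{eq:three} with $y_{k+3}\le1$ and $z_{k+3}\ge\frac13$, we get $y_k\ge\frac{14}{19}$ and $w_k\ge\frac4{19}$. The balance inequality $s_ky_k+v_kw_k\le\kappa$ then gives
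\begin{equation}\label{eq:step5}
14s_k+4v_k<10.18.
\end{equation}
If $h_{k-3}=2$, then dually $s_k\ge\frac{14}{19}$ and $v_k\ge\frac4{19}$, contrary to \eqref{eq:step5}.

Otherwise write $\sigma=s_{k-3}$ and $v=v_{k-3}\le\frac13$. We have $y_{k-3}\ge\frac23$, and $w_{k-3}\ge\frac16$ if $v>0$. So the balance inequality on level $k-3$ gives $\sigma<0.804-v/4$. On the other hand $14s_k+4v_k=(46+14\sigma)/(3+3\sigma+v)$, and
\[46+14\sigma-10.18(3+3\sigma+v)=15.46-16.54\sigma-10.18v>2.16-6.05v>0.\]
This again contradicts \eqref{eq:step5}.
\end{proof}

\begin{lemma}[Range Lemma]\label{lem:range}
Let $h_k=1$. If $k=N-1$, then $y_k=1$. Otherwise one of the following five cases occurs.
\[\begin{array}{c|c|l}
\text{Case}&\text{letters after }h_k&\text{bounds}\\\hline
\mathrm A&1&y_k<0.655\\
\mathrm S&223&0.68<y_k<0.71\ \text{ and }\ s_k>0.59\\
\mathrm C&221&0.71<y_k\le7/9\\
\mathrm D&222&0.76<y_k<0.82\\
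\mathrm B&21&y_k\ge0.8
\end{array}\]
\end{lemma}
\begin{proof}
The list is complete by Lemma~\ref{lem:structure}, whose bounds we use freely. Write $s=s_k$, so that $sy_k\le\kappa$.

\emph{Case A.} If $y_{k+1}\ge\frac23$, then $y_k\le0.6$. Otherwise level $k+1$ is also in Case A. Then $s_{k+2}=\frac{1+s}{2+s}\ge\frac35$, so $y_{k+2}\le\frac53\kappa<0.893$ and $y_k=AA(y_{k+2})<0.655$.

\emph{Case B.} Here $y_k\ge B(\frac12)=0.8$.

\emph{Cases C and S.} Since $y_k\ge\frac23$, we have $s<0.804$. Put $y=y_{k+3}$ and $w=w_{k+3}$. Then $y_k=(3+y)/(3+3y+w)$, and the balance inequality on level $k+3$ is
\[(3+s)y+w\le3\kappa(1+s).\]
In Case C we have $w=0$, so $\frac12\le y<0.763$ and $0.71<y_k\le\frac79$. In Case S we have $y\ge\frac23$ and $w\ge\frac16$. This gives $y_k\le\frac{22}{31}<0.71$, and the displayed inequality gives $s>0.59$. It also gives $3y+w\le3\kappa+s(3\kappa-y)<2.37$, so $y_k>\frac{11}3/5.37>0.68$.

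\emph{Case D.} The vector $(t^0,t^1,t^2)$ is proportional to $(2+s,1+2s,1)$ on level $k+2$ and to $(3+3s,3+s,1+2s)$ on level $k+3$. As $s\ge\frac12$, the balance inequality on level $k+2$ gives $y_{k+2}\le0.67+0.268z_{k+2}$. By \eqref{eq:two} and $z_{k+2}\ge\frac13$,
\[y_k\le\frac{2.34+0.536z_{k+2}}{2.67+1.268z_{k+2}}<0.82.\]
By \eqref{eq:three}, $y_k\ge\frac{14}{19}$, so $s<0.728$. The balance inequality on level $k+3$ then gives $y_{k+3}\le0.745+0.353z_{k+3}$. By \eqref{eq:three} and $z_{k+3}\ge\frac13$,
\[y_k\ge\frac{3.745+2.353z_{k+3}}{5.235+2.059z_{k+3}}>0.76.\qedhere\]
\end{proof}

Case S needs one refinement.

\begin{lemma}\label{lem:S}
Suppose that level $k$ is in Case S and $0.759\le s_k\le0.768$. Then $h_k$ is followed by $22322322$ and a letter other than $2$. With $y=y_{k+9}$ and $w=w_{k+9}$,
\begin{equation}\label{eq:S}
y_k=\frac{69+46y+12w}{96+69y+19w}>0.6986.
\end{equation}
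\end{lemma}
\begin{proof}
Write $s=s_k$. By Lemma~\ref{lem:structure}, $h_k$ is followed by $22322$ and $h_{k+6}\ne2$. Suppose that $h_{k+6}=1$, and put $y'=y_{k+6}$. From $G^2$, the balance inequality on level $k+6$ is $(12+10s)y'\le\kappa(19+12s)$, so $y'<0.769$. The balance inequality on level $k+3$ is
\[\frac{(3+s)(3+y')+1}{(1+s)(1+y')}\le9\kappa<4.83.\]
The left side decreases in both variables and exceeds $4.86$ at $(s,y')=(0.768,0.769)$. This is a contradiction, so $h_{k+6}=3$.

Lemma~\ref{lem:structure} now gives the stated letters, and $G^3$ gives the formula for $y_k$. The balance inequality on level $k+9$ is
\[(69+46s)y+(19+12s)w\le\kappa(96+69s),\]
which implies $y+0.27w<0.766$. As $w\le\frac13$, we obtain
\[2.2034y+1.2734w<1.688+0.679w<1.9344.\]
This rearranges to the inequality in \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a non-exceptional width $2$ poset has balance constant at most $\lambda$. One of its indecomposable direct summands is neither $\mathbf 1$ nor $\mathcal E$. This summand, which we now call $P$, satisfies (H), so $P=P(h)$ as in Lemma~\ref{lem:structure}.

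\emph{The first sixteen levels.} We have $h_1=1$, $s_1=1$ and $y_1\le\kappa=\hat y_1$. As long as $h$ follows Table~\ref{tab}, monotonicity of the block maps gives
\[y_k\le\hat y_k\quad(k=1,5,9,13),\qquad y_k\ge\hat y_k\quad(k=2,4,6,8,12,16).\]
Each row below combines these bounds with $s_ky_k\le\kappa$, or with the previous row through the inverse of the block map. Lemma~\ref{lem:range} then leaves a single case.
\[\begin{array}{c|l|c}
k&\text{bounds}&\text{Case}\\\hline
1&y_1\le\kappa&\mathrm A\\
2&y_2>0.866&\mathrm B\\
4&y_4\le\frac54\kappa<0.67&\mathrm A\\
5&y_5<0.546&\mathrm A\\
6&0.832<y_6\le\frac{14}9\kappa<0.8334&\mathrm B\\
8&y_8<0.5716&\mathrm A\\
9&0.7494<y_9<0.756&\mathrm C\\
12&y_{12}<0.603&\mathrm A\\
13&0.658<y_{13}<0.726,\quad s_{13}<0.59&\mathrm C\\
16&0.7<y_{16}\le\frac{220}{167}\kappa<0.706&\mathrm S
\end{array}\]
The word does not end on level $2$ because $P(11)=\mathcal E$. It does not end on any other listed level because $y_k<1$ there.

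\emph{Levels $16$ to $28$.} Lemma~\ref{lem:S} applies to $s_{16}=\frac{167}{220}$. The fraction in \eqref{eq:S} is decreasing in $y$ and in $w$. If $h_{25}=3$, then $y_{25}\ge\frac23$ and $w_{25}\ge\frac16$, so $y_{16}\le\frac{610}{871}<0.7004<\hat y_{16}$, a contradiction. Hence $h_{25}=1$ and $y_{16}=S(y_{25})$, which gives $y_{25}\le\eta$.

By \eqref{eq:stars}, the balance inequality on level $22$ gives $y_{25}>0.7376$. So level $25$ is in Case C, and $\omega\le y_{28}<0.65$. Thus level $28$ is in Case A, with $s_{28}=C(s_{25})=0.7254\ldots$.

\emph{The period.} Call level $k$ \emph{trapped} if $h_k=1$, the level is in Case A, $y_k\ge\omega$, and $0.725\le s_k\le0.768$. We have just shown that level $28$ is trapped. Let level $k$ be trapped. Arguing as before, and using \eqref{eq:period} and $AABA(\eta)=\omega$, we find in turn:
\[\begin{array}{c|l|c}
\text{level}&\text{bounds}&\text{Case}\\\hline
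k+1&y_{k+1}\le1/\omega-1<0.545&\mathrm A\\
k+2&0.83<y_{k+2}<\kappa/0.633<0.847&\mathrm B\\
k+4&y_{k+4}<0.603&\mathrm A\\
k+5&0.658<y_{k+5}\le\eta,\quad s_{k+5}<0.59&\mathrm C
\end{array}\]
Therefore $h_{k+8}=1$ and $y_{k+8}\ge\omega$. By \eqref{eq:period}, $0.7669<s_{k+8}<0.768$, so $y_{k+8}<\kappa/0.7669<0.6986$. Lemma~\ref{lem:range} leaves Cases A and S, and Lemma~\ref{lem:S} excludes S. Hence level $k+8$ is trapped.

So there are infinitely many trapped levels, which is impossible as $P$ is finite.
\end{proof}

\section{A Sequence of Posets Approaching the Bound}\label{sec:construction}

The proof above produces an infinite word. To get finite posets we cut it off and reflect it. For $n\ge1$ let
\[W_n=1\;\mathsf{ABAABACAC}\;\mathsf{SC}\;(\mathsf{AABAC})^n,\]
which has length $K=28+8n$. Define
\[V_n=P(W_n\,1\,W_n^{\mathrm{rev}}),\]
where $W_n^{\mathrm{rev}}$ is $W_n$ read backwards letter by letter. This poset has $N=2K+2=16n+58$ elements and width $2$. It is not a direct sum, so it is non-exceptional. Deleting $\mathsf{SC}$ from $W_n$ gives the poset $U_n$ of \cite{DM}.

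\begin{proof}[Proof of Theorem~\ref{thm:construction}]
The word is a palindrome, so $y_k=s_{N-k}$ and $p_k=p_{N-k}$. By \eqref{eq:period} and induction, $0.725\le s_{28+8j}\le0.768$ for $0\le j\le n$. Hence
\[y_K=AA(y_{K+2})=AA(s_K)\in[0.633,0.639].\]
The map $F$ is an increasing contraction of $[0,1]$ with fixed point $\omega$. Therefore
\begin{equation}\label{eq:orbit}
y_{28+8j}=F^{n-j}(y_K)\in[0.633,\omega)\qquad(0\le j\le n),
\end{equation}
and $y_{28}\to\omega$ as $n\to\infty$. So $y_{25}=C(y_{28})$ tends to $\eta$ from above, and $p_1/(1-p_1)=y_1=\Phi(y_{25})$ tends to $\kappa$ from above. That is, $p_1>\lambda$ and $p_1\to\lambda$. Also $p_1<\frac12$, since $\Phi<1$.

In Appendix~\ref{app} we check that $p_k<\lambda$ for $2\le k\le N-2$. If $i<j$, then $x_j\prec x_i$ can occur only when $j-i$ is odd, and it then implies $x_{i+1}\prec x_i$. So $\PP(x_j\prec x_i)\le p_i\le p_1$, and $\delta(V_n)=p_1\to\lambda$.
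\end{proof}

\section{Further Remarks}\label{sec:remarks}

\subsection{Optimal Constants}
Sah \cite[Section 5.1]{Sa} reported that a computer extension of his casework pointed to a lower bound of about $0.348842$, and that pushing it toward his conjectured optimum appeared obstructed. Our value $\lambda=0.3488423\ldots$ is consistent with both observations.

A ladder with broken rungs has no cover relation $x_i<x_j$ with $j-i>3$. In $V_n$ the relation $x_{14}<x_{19}$ is a cover, so $V_n$ does not have this form. Covers of this kind already occur in the $23$ element example of \cite{DM}.

\subsection{Further Questions}
Our argument needs two chains from its first step, and it gives nothing for larger width. Gupta \cite{Gu} found no poset of any width with at most $14$ elements whose balance constant lies strictly between $\frac13$ and $0.348843$.

\begin{question}
Does every finite non-exceptional poset satisfy $\delta(P)>\lambda$?
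\end{question}

By Theorem~\ref{thm:construction}, no larger constant is possible.

\appendix
\section{Construction Computations}\label{app}

We show that $O_k/E_k<\kappa$ in $V_n$ for $2\le k\le N-2$. When $h_k=1$, this ratio equals $s_ky_k$.

\subsection{The Letters $1$ and $3$}
By symmetry it suffices to take $2\le k\le K+1$.

Since $n\ge1$, we have $0.6472<F(0.633)\le y_{28}<\omega$, so $0<y_{25}-\eta<3\cdot10^{-5}$. The four block maps are contractions of $[\frac12,1]$. Hence $|y_k-\hat y_k|<3\cdot10^{-5}$ on the levels of Table~\ref{tab}, and $s_ky_k<0.5354$ on each of them other than level $1$. By \eqref{eq:stars},
\[\frac{O_{19}}{E_{19}}<0.532,\qquad \frac{O_{22}}{E_{22}}<\frac{14091+4310\eta}{18552(1+\eta)}<0.53567<\kappa.\]

Now let $k=28+8j$ with $0\le j<n$. Applying the block maps to $y_{k+8}\in[0.633,\omega)$ gives
\[y_{k+5}<0.742,\qquad y_{k+4}<0.576,\qquad y_{k+2}<0.8352,\qquad y_{k+1}\le\tfrac23,\qquad y_k<0.648.\]
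Together with \eqref{eq:period}, the products $s_iy_i$ on these five levels are below $0.41$, $0.5$, $0.534$, $0.39$ and $0.5$ respectively. At the center, $s_Ky_K\le0.768\cdot0.639<0.5$ and $s_{K+1}y_{K+1}=s_{K+1}^2<0.34$.

\subsection{The Letter $2$}
On all the levels just treated, on level $1$, and on their mirror images, $s_k$ and $y_k$ are at least $\frac12$. On the levels with letter $3$ they exceed $\frac23$, since
\[s_{19}=\tfrac{827}{1161},\qquad s_{22}=\tfrac{4310}{6184},\qquad y_{19}=\frac{12+10y_{25}}{19+12y_{25}},\qquad y_{22}=C(y_{25}).\]
Every $2$ in the word is isolated between two $1$'s or belongs to a run of length two.

If $h_kh_{k+1}h_{k+2}=121$, then
\[\frac{O_{k+1}}{E_{k+1}}=\frac1{(1+s_k)(1+y_{k+2})+s_ky_{k+2}}\le\frac25.\]

Suppose instead that $h_{k+1}=h_{k+2}=2$. Then $k+3\le N-2$. By duality it is enough to treat level $k+1$. Scale so that $t_k^0=r_{k+3}^0=1$, and write $s=s_k$, $y=y_{k+3}$, $w=w_{k+3}$. Then
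\[O_{k+1}=1+2y+w,\qquad E_{k+1}\ge(1+s)(2+y)+s,\qquad O_{k+3}=(3+s)y+w.\]
If $y\ge\frac23$, then $(1+s)y\ge1$, so $p_{k+1}\le p_{k+3}<\lambda$. If $y<\frac23$, then $w=0$, and
\[\frac{O_{k+1}}{E_{k+1}}\le\frac{1+2y}{\frac32(2+y)+\frac12}<\frac{14}{27}<\kappa.\]
This covers every level.

\begin{thebibliography}{99}

\bibitem{Ag} A.~Aguilera, A gap above one third in the balance constants of finite posets, arXiv:2612.27594, 2026.

\bibitem{Ai} M.~Aigner, A note on merging, \emph{Order} 2 (1985), 257--264.

\bibitem{Br} G.~Brightwell, Balanced pairs in partial orders, \emph{Discrete Math.} 201 (1999), 25--52.

\bibitem{BFT} G.~R. Brightwell, S.~Felsner and W.~T. Trotter, Balancing pairs and the cross product conjecture, \emph{Order} 12 (1995), 327--349.

\bibitem{Ch} E.~Chen, A family of partially ordered sets with small balance constant, \emph{Electron. J. Combin.} 25 (2018), Paper 4.43.

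\bibitem{DM} E.~Dolores-Cuenca and J.~L. Mendoza-Cortes, Serendipitous posets with small balance constants, arXiv:2612.29035, 2026.

\bibitem{Fr} M.~L. Fredman, How good is the information theory bound in sorting?, \emph{Theoret. Comput. Sci.} 1 (1976), 355--361.

\bibitem{Gu} A.~Gupta, Balance constants, majority cycles, and the Gold Partition Conjecture through fourteen elements, arXiv:2607.23926, 2026.

\bibitem{KS} J.~Kahn and M.~Saks, Balancing poset extensions, \emph{Order} 1 (1984), 113--126.

\bibitem{Ki} S.~S. Kislitsyn, Finite partially ordered sets and their corresponding permutation sets, \emph{Math. Notes} 4 (1968), 798--801.

\bibitem{Li} N.~Linial, The information-theoretic bound is good for merging, \emph{SIAM J. Comput.} 13 (1984), 795--801.

\bibitem{Pe} M.~Peczarski, The worst balanced partially ordered sets---ladders with broken rungs, \emph{Exp. Math.} 28 (2019), 181--184.

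\bibitem{Sa} A.~Sah, Improving the $\frac13$--$\frac23$ Conjecture for width two posets, \emph{Combinatorica} 41 (2021), 99--126; arXiv:1811.01500.

\end{thebibliography}

\end{document}
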